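\documentclass[prd,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb,slashed,hyperref}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\MET{E_T^{\rm miss}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}

\begin{document}

\title{Three-Body Wino Decays and a Guaranteed Trilepton Rate\\ at a 100\,TeV Hadron Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the decays of Winos into a Bino and two electroweak or Higgs bosons in split supersymmetry. Existing 100 TeV projections keep only two-body decays. The $WZ$ trilepton rate can then vanish, and the exclusion reach falls from 4.3 TeV to 1.3 TeV for unfavorable parameters. We show that three-body decays remove this blind region. Their width relative to the two-body width grows as $M_2^2/(24\pi^2v^2)=(M_2/3.8\,{\rm TeV})^2$, and they always produce $W$, $Z$ and $h$ in the ratio $2:1:1$. We derive a lower bound on the inclusive $WZ$ rate, valid for every $\tan\beta$ and all CP phases. For $|\mu|\ge2M_2$ and $M_2-M_1\ge2.3$ TeV, the rate is at least that of Winos decaying to Higgsinos. In the weakest published benchmark it rises ninefold at 3 TeV. For very heavy Higgsinos and a light Bino, it exceeds that of the 100\% $WZ$ simplified model above 3.4 TeV. These results hold at tree level and leading power. By rescaling a published cut flow, without a simulation, we estimate that 3--8 ab$^{-1}$ exclude a 3 TeV Wino in the least favorable cases.
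\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In split supersymmetry~\cite{split} the scalar superpartners are beyond collider reach, and discovery rests on gauginos and Higgsinos. If the gluino is also too heavy, the best target is often the pair production of the next-to-lightest superparticle (NLSP), followed by its decay to the lightest one (LSP).

Gori, Jung, Wang and Wells~\cite{GJWW} simulated this process at a 100 TeV proton collider with 3 ab$^{-1}$; see also Refs.~\cite{Acharya,Cortona}. Their results were adopted in the physics case for such a machine~\cite{Opp,Golling}. They found that the trilepton ($3\ell$) search is usually the strongest. When the Higgsino is the LSP or the NLSP, the branching ratios (BRs) are fixed numbers~\cite{Jung} and so is the reach, for example 3.3 TeV for a Wino above a Higgsino.

No such statement was available for a Wino NLSP and a Bino LSP. There the $3\ell$ reach of Ref.~\cite{GJWW} lies anywhere between 1.3 and 4.3 TeV, depending on $\tan\beta$, $\mu$ and the signs of the masses. The low end is generic for very heavy Higgsinos, because the neutral Wino then decays to a Higgs boson and not to a $Z$.

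In this paper, we show that this loss of the $WZ$ signal comes from keeping only two-body decays. A Wino couples to a Bino through \emph{two} Higgs doublets. In a two-body decay one doublet is replaced by its expectation value, $v=246$ GeV. Emitting it instead costs a phase-space factor but gains a factor $M_2^2/v^2$. The two rates meet at
\beq
\Lambda\equiv\sqrt{24}\,\pi v=3.79\ {\rm TeV}.
\eeq
The effect is a few percent at LHC masses and of order one at the masses relevant to a 100 TeV collider. Three of the four components of the doublet are longitudinal $W$ and $Z$ bosons, so these decays give leptons even when the two-body decay does not.

The two-body widths are well known~\cite{GH,Jung,RS}, and Ref.~\cite{NOS} gives the Wino-Bino effective operators. The three-body decays usually considered are those to two fermions, which matter when the two-body modes are closed~\cite{RS,NOS,codes}. The growth of multi-boson widths with $M^2/(4\pi v)^2$ is familiar in other settings, such as decaying dark matter~\cite{Cohen} and heavy scalar resonances~\cite{Busy}. To our knowledge it has not been applied to electroweakino searches.

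We obtain the three-body widths for arbitrary masses, $\tan\beta$ and phases, and from them a parameter-independent lower bound on the $WZ$ rate. The improvement concerns the worst case: we do not raise the highest mass reach of Ref.~\cite{GJWW}. The rates and the bound are derived analytically. Their conversion to a required luminosity is only an estimate.

\Sec{sec:decays} gives the decay widths. \Sec{sec:prospects} contains the bound, benchmark rates and the luminosity estimate, and \Sec{sec:concl} concludes. Checks, neglected effects and integrals are collected in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%
\section{Wino Decays}\label{sec:decays}

We take $M_1<M_2<\mu$, all positive, with physical phases $\phi_j=\arg(\mu M_j)$ moved into the couplings. All scalars except the Standard Model doublet $H$ are decoupled. We assume prompt decays and $M_2-M_1,\ \mu-M_2\gg m_W$. Each width is computed at tree level and at its lowest order in $v$, where the Goldstone equivalence theorem~\cite{GET} applies. We use
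\beq
r=\frac{M_1}{M_2},\qquad \rho=\frac{M_2^2}{\mu^2},\qquad n=\frac{\mu\sin2\beta}{M_2},\qquad \delta=-\cos2\beta ,
\eeq
so that $\delta^2=1-\rho n^2$. By ``$\mu\to\infty$'' we mean $\rho\to0$ and $n\to\infty$.

\subsection{Decay Channels}

We state the pattern of BRs first and derive it in the next subsection. The charged and neutral Winos, $C_1$ and $N_2$, have the same two-body width $\Gamma_2$ and the same three-body width $\Gamma_3$. Define
\beq
x=\frac{\Gamma_3}{\Gamma_2},\qquad f=\frac{x}{1+x},\qquad z=\frac{\Gamma(N_2\to N_1Z)}{\Gamma_2},
\eeq
where $N_1$ is the Bino.
\begin{itemize}
\item {\bf Charged Wino}: the BR into $N_1W$ is $1-f$. The BRs into $N_1Wh$ and $N_1WZ$ are $f/2$ each.
\item {\bf Neutral Wino}: the BRs into $N_1h$ and $N_1Z$ are $(1-f)(1-z)$ and $(1-f)z$. The BR into $N_1W^+W^-$ is $f/2$. The remaining $f/2$ is shared by $N_1hh$, $N_1ZZ$ and $N_1Zh$, with the first two equal.
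\end{itemize}
A three-body decay of either Wino therefore yields, on average,
\beq
\langle n_W\rangle=1,\qquad \langle n_Z\rangle=\langle n_h\rangle=\tfrac12 ,
\label{eq:mult}
\eeq
whatever the parameters. The two-body treatment is the case $f=0$.

\subsection{Calculation Details}\label{sec:amp}

With $\Psi$ the Dirac Higgsino doublet, the interactions are
\beq
{\cal L}\supset-\frac1{\sqrt2}H^\dagger\Big(g\,\sigma^a\overline{\widetilde W^a}V_2+g'\,\overline{\widetilde B}V_1\Big)\Psi+{\rm h.c.},\qquad
V_j=s_\beta e^{-i\phi_j/2}P_L+c_\beta e^{i\phi_j/2}P_R .
\eeq
Consider $\widetilde W^a(p)\to\widetilde B(q)\,H^\dagger(k_1)\,H(k_2)$, in units $M_2=1$. Let
\beq
t_i=(p-k_i)^2,\quad s=(k_1+k_2)^2=1+r^2-t_1-t_2,\quad k=k_2-k_1,\quad \tau=t_1-t_2 .
\eeq
Then $k^2=-s$ and $2p\cdot k=2q\cdot k=\tau$. There are two Higgsino-exchange diagrams. Up to an overall sign, their sum is $(gg'/2\mu^2)\,\sigma^aF$, with
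\beq
F=\bar u(q)\Big[d_1V_1(\slashed p-\slashed k_1+\mu)\overline V_2+d_2\overline V_1(\slashed p-\slashed k_2+\mu)V_2\Big]u(p),\qquad d_i=\frac1{1-\rho t_i},
\eeq
and $\overline V_j=\gamma^0V_j^\dagger\gamma^0$. Set $A=1-\rho(t_1+t_2)/2$, so that
\beq
d_1+d_2=2A\,d_1d_2,\qquad d_1-d_2=\rho\tau\,d_1d_2,\qquad d_1d_2=(A^2-\rho^2\tau^2/4)^{-1}.
\label{eq:dd}
\eeq
Multiplying out the projectors gives $F=F_S+F_A$, where $F_S$ is even and $F_A$ is odd under $k_1\leftrightarrow k_2$:
\begin{align}
F_S&=d_1d_2\,\bar u\Big[An\,e^{i\theta\gamma_5}+\tfrac14\big(2A(\slashed p+\slashed q)+\rho\tau\slashed k\big)e^{i\eta\gamma_5}\Big]u,\\
F_A&=\tfrac14\delta\,d_1d_2\,\bar u\Big[2A\slashed k+\rho\tau(\slashed p+\slashed q)\Big]\gamma_5e^{i\eta\gamma_5}u .
\end{align}
Here $\theta=(\phi_1+\phi_2)/2$ and $\eta=(\phi_2-\phi_1)/2$.

Now insert $H=\big(G^+,(v+h+iG^0)/\sqrt2\big)^T$. A factor of $v$ is a scalar leg with zero momentum; this insertion is the usual gaugino-Higgsino mixing. In units of $gg'/2\mu^2$ and up to phases, the amplitudes are
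\beq
\begin{array}{ll}
N_2: & h:\ vF_S,\qquad G^0:\ vF_A,\qquad hh,\ G^0G^0:\ F_S,\qquad hG^0:\ F_A,\qquad G^+G^-:\ F,\\
C_1: & G^+:\ vF,\qquad G^+h,\ G^+G^0:\ F .
\end{array}
\label{eq:amps}
\eeq

To square them, split each amplitude into a part containing $u$ and a part containing $i\gamma_5u$. The second spinor obeys the Dirac equation with the opposite sign of the mass. The two parts do not interfere in the spin sum, since an $\epsilon$-tensor would need four independent momenta. $F_S$ and $F_A$ do not interfere either, because their parts with the same spinor differ in phase by $i$. Introduce
\beq
r_\pm=\pm r,\quad a_\pm=(1+r_\pm)^2-s,\quad (\theta_+,\theta_-)=(\cos\theta,-\sin\theta),\quad(\eta_+,\eta_-)=(\cos\eta,\sin\eta).
\eeq
The spin averages of $|\bar uu|^2$, $\bar uu\,(\bar u\slashed ku)^*$ and $|\bar u\slashed ku|^2$ are $a_+$, $(1+r)\tau$ and $\tau^2+sa_-$. Those with $i\gamma_5u$ follow by reversing the Wino mass. The result is $\overline{|F_{S,A}|^2}=(d_1d_2)^2G_{S,A}$, with
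\begin{align}
G_S&=\sum_\pm\bigg\{a_\pm\Big[A\Big(n\theta_\pm+\frac{1+r_\pm}2\eta_\pm\Big)+\frac{\rho\eta_\pm(1+r_\pm)\tau^2}{4a_\pm}\Big]^2+\frac{\rho^2\eta_\pm^2\tau^2s(\lambda-\tau^2)}{16a_\pm}\bigg\},\label{eq:GS}\\
G_A&=\frac{\delta^2}{16}\sum_\pm\eta_\pm^2\Big[4A^2(\tau^2+sa_\pm)+\rho\tau^2(1-r_\pm)^2(4A+\rho a_\mp)\Big].\label{eq:GA}
\end{align}
Here $\lambda=a_+a_-$. The phase space is $0\le s\le(1-r)^2$ and $\tau^2\le\lambda$, with $dt_1dt_2=ds\,d\tau/2$.

The two-body decays sit at the corner $s=0$, $\tau^2=(1-r^2)^2$. There $A=A_0\equiv1-\rho(1+r^2)/2$ and $d_1d_2=D_0\equiv[(1-\rho)(1-\rho r^2)]^{-1}$. Also $G_S=|X|^2$ and $G_A=|Y|^2$, for the real two-component vectors
\beq
X_\pm=(1+r_\pm)(A_0n\theta_\pm+c_\pm\eta_\pm),\quad Y_\pm=\delta(1-r_\pm)c_\pm\eta_\pm,\quad c_\pm=\tfrac12(1+r_\pm)(1-\rho r_\pm).
\label{eq:XY}
\eeq
Let $T=|X|^2+|Y|^2$ and $\Gamma_0=g^2g'^2v^2M_2^3/(64\pi\mu^4)$. The standard two- and three-body phase spaces give
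\beq
\Gamma_2=\Gamma_0(1-r^2)D_0^2\,T,\qquad z=\frac{|Y|^2}{T},\qquad
\Gamma_{S,A}=\frac{\Gamma_0M_2^2}{16\pi^2v^2}\int dt_1dt_2\,(d_1d_2)^2G_{S,A}.
\label{eq:widths}
\eeq
From \Eq{eq:amps}, with a factor $1/2$ for identical bosons,
\beq
\Gamma_{hh}=\Gamma_{ZZ}=\tfrac12\Gamma_S,\qquad\Gamma_{Zh}=\Gamma_A,\qquad\Gamma_{WW}=\Gamma_{Wh}=\Gamma_{WZ}=\Gamma_S+\Gamma_A .
\eeq
This establishes the pattern of BRs stated above, with $\Gamma_3=2(\Gamma_S+\Gamma_A)$ and
\beq
x=\frac{M_2^2}{\Lambda^2}\;\frac{3}{(1-r^2)D_0^2\,T}\int dt_1dt_2\,(d_1d_2)^2(G_S+G_A).
\label{eq:x}
\eeq

\subsection{Two Useful Limits}

\noindent\underline{Heavy Higgsinos:} For $\rho\to0$ at any $r$ and $n$, the integrals are elementary:
\beq
x=\frac{M_2^2}{\Lambda^2}\,\frac1T\sum_\pm\Big[\kappa_S(r_\pm)X_\pm^2+\kappa_A(r_\pm)Y_\pm^2\Big],
\eeq
\beq
\kappa_S(r)=(1-r)^2+\frac{3rL}{(1-r^2)(1+r)^2},\qquad
\kappa_A(r)=\frac{1-4r+r^2}{2}+\frac{3r(1-r+r^2)L}{(1-r^2)^3},
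\eeq
where $L=2\int ds\sqrt\lambda=1-r^4+2r^2\ln r^2$. For a massless Bino this becomes
\beq
x=\frac{M_2^2}{\Lambda^2}\Big(1-\frac z2\Big).
\label{eq:xsimple}
\eeq
The Higgsino mass has cancelled from the prefactor. The three-body decays therefore do not decouple, and they are most important when the two-body $Z$ mode is absent.

\medskip
\noindent\underline{Massless Bino:} For $r=0$ at any $\rho<1$, let $D=(2-\rho)^2n^2+2(2-\rho)n\cos\phi_2+1+\delta^2$. Then
\beq
z=\frac{\delta^2}{D},\qquad
x=\frac{M_2^2}{\Lambda^2}\,\frac{3(1-\rho)^2}{D}\Big[n^2J_1+2n\cos\phi_2\,J_2+J_3+\delta^2J_4\Big].
\label{eq:xr0}
\eeq
The functions $J_i(\rho)$ are given in App.~\ref{app:J}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Prospects of a 100 TeV Collider}\label{sec:prospects}

\subsection{The Trilepton Rate}

Winos are produced as $C_1N_2$ and $C_1C_1$ pairs, with cross sections $\sigma_{CN}$ and $\sigma_{CC}$. We set $\sigma_{CC}/\sigma_{CN}=1/2$; Ref.~\cite{GJWW} finds $59.4/120$ at 1 TeV. Each $WZ$ pair in an event can give three leptons, so we define the inclusive $WZ$ rate as
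\beq
R=\frac{1}{\sigma_{CN}}\Big[\sigma_{CN}\langle n_Wn_Z\rangle_{CN}+\sigma_{CC}\langle n_Wn_Z\rangle_{CC}\Big].
\eeq
The simplified model with a 100\% BR into $WZ$ has $R=1$. A Wino above a Higgsino decays to $W$, $Z$ and $h$ with BRs $\frac12,\frac14,\frac14$~\cite{GJWW,Acharya}, which gives $R=3/8$.

In the Wino-Bino model, a $C_1N_2$ event has three sources of pairs:
\begin{itemize}
\item both bosons from $C_1$, with weight $f/2$;
\item the $W$ from $C_1$ and the $Z$ from $N_2$, with weight $(1-f)z+f/2$;
\item the $Z$ from $C_1$ and the $W$ from $N_2$, with weight $f^2/2$.
\end{itemize}
Chargino pairs now contribute as well. Each chargino gives exactly one $W$, so $\langle n_Wn_Z\rangle_{CC}=2f$. Altogether,
\beq
R=(1-f)z+2f+\tfrac12f^2 .
\label{eq:R}
\eeq
The two-body result is $R=z$. It vanishes for $\mu\to\infty$ and for $\tan\beta=1$, and so has no positive lower bound.

\subsection{A Parameter-Independent Lower Bound}\label{sec:bound}

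Our main result is the following. For $\mu\ge1.5M_2$, any $M_1<M_2$, any $\tan\beta$ and any phases,
\beq
\boxed{\ R\ \ge\ \min\Big\{\frac{2x_*}{1+x_*},\ 1-\epsilon\Big\},\qquad x_*=C\,\frac{(M_2-M_1)^2}{\Lambda^2}\ }
\label{eq:bound}
\eeq
where
\beq
C=\Big[\frac{(1-\epsilon)(1-\omega^2)}{1+\omega/4}\Big]^2,\qquad
\epsilon=\frac{\rho}{2\sqrt{(1+\rho)(1-2\rho)}},\qquad\omega=\frac{\rho}{2-\rho}.
\eeq
The bound improves monotonically as the Higgsino becomes heavier; Table~\ref{tab:bound} gives values. In particular, $R\ge3/8$ whenever $\mu\ge2M_2$ and $M_2-M_1\ge2.3$ TeV. For $r=0$ and $\mu\to\infty$, $x_*$ equals the true $x$.

\begin{table}[t]\centering
\begin{tabular}{c|cc|c}
\hline\hline
$\mu/M_2$ & $\epsilon$ & $C$ & $M_2-M_1$ sufficient for $R\ge3/8$\\ \hline
2 & 0.158 & 0.634 & 2.29 TeV\\
3 & 0.060 & 0.853 & 1.98 TeV\\
$\infty$ & 0 & 1 & 1.83 TeV\\ \hline\hline
\end{tabular}
\caption{Constants in the bound \Eq{eq:bound}.}
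\label{tab:bound}
\end{table}

The derivation has four steps. We write $y_+=\max(y,0)$ for a bracketed quantity $y$, and we set $\sigma=s/(1-r)^2\in[0,1]$ and $e=\rho(1-r^2)^2/4$.

\medskip
\noindent\underline{Step 1: The three-body amplitude is close to the two-body one.}
The last term of \Eq{eq:GS} is non-negative and can be dropped. Comparing with \Eq{eq:XY}, the square bracket in \Eq{eq:GS} equals
\beq
\frac{A}{A_0}\,\frac{X_\pm-\vartheta_\pm\eta_\pm e}{1+r_\pm},\qquad
\vartheta_\pm=1-\frac{A_0}{A}\,\frac{\tau^2}{a_\pm(1-r_\pm)^2}.
\eeq
We have $0\le\vartheta_\pm\le1$, because $A_0\le A$ and $\tau^2/a_\pm\le a_\mp\le(1-r_\pm)^2$. The vector $(\vartheta_+\eta_+,\vartheta_-\eta_-)$ thus has length at most 1. Using $a_\pm/(1+r_\pm)^2\ge1-\sigma$ and the triangle inequality,
\beq
G_S\ \ge\ (1-\sigma)\,\frac{A^2}{A_0^2}\,\big(|X|-e\big)_+^2 .
\eeq

\noindent\underline{Step 2: Integration over phase space.}
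Let $\omega_r=\rho(1-r^2)/(2A_0)$. Since $2A_0=2-2\rho+\rho(1-r^2)$, we have $\omega_r\le\omega$. \Eq{eq:dd} gives $d_1d_2\ge A^{-2}$ and $D_0^{-1}=A_0^2(1-\omega_r^2)$. Moreover,
\beq
\frac A{A_0}=1+\frac{\rho(1-r)^2\sigma}{2A_0}\le1+\omega\sigma,\qquad \sqrt\lambda\ge(1-r^2)(1-\sigma).
\eeq
We insert these in \Eq{eq:x} and drop $G_A\ge0$:
\beq
x\ \ge\ \frac{(M_2-M_1)^2}{\Lambda^2}\,(1-\omega^2)^2\,\frac{(|X|-e)_+^2}{T}\int_0^1\frac{3(1-\sigma)^2\,d\sigma}{(1+\omega\sigma)^2}.
\label{eq:step2}
\eeq
The weight $3(1-\sigma)^2$ is normalized and has mean $1/4$. By Jensen's inequality the integral is at least $(1+\omega/4)^{-2}$.

\medskip
\noindent\underline{Step 3: The two-body width cannot cancel.}
Note that $c_+-c_-=r(1-\rho)\ge0$ and $A_0-c_+=(1-r)(1-\rho)/2\ge0$. With $y_0=(1-r)c_+$, \Eq{eq:XY} gives
\beq
|X|\ge(1-r)(A_0n-c_+)_+\ge y_0\,(n-1)_+,\qquad |Y|\ge y_0\,|\delta| .
\eeq
Hence
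\beq
\frac{T}{y_0^2}\ \ge\ (n-1)_+^2+1-\rho n^2\ \ge\ \frac{1-2\rho}{1-\rho}.
\eeq
For $n\le1$ the middle expression is at least $1-\rho$, which exceeds the right side. For $n\ge1$ it is a quadratic in $n$ whose minimum is the right side. Next, $(1-\rho r)^2\ge(1-\rho^2)(1-r^2)$ implies
\beq
\frac e{y_0}=\frac{\rho(1-r^2)}{2(1-\rho r)}\le\frac{\rho}{2\sqrt{1-\rho^2}} .
\eeq
These two inequalities give $e\le\epsilon\sqrt T$. For $\mu\ge1.5M_2$ we have $\epsilon<1$.

\medskip
\noindent\underline{Step 4: Elimination of $z$.}
If $z>1-\epsilon$, we are done, since \Eq{eq:R} gives $R\ge z$. Suppose $z\le1-\epsilon$. Using $|X|^2/T=1-z$ and $\sqrt{1-z}\le1-z/2$,
\beq
\frac{(|X|-e)_+^2}{T}\ge\big(\sqrt{1-z}-\epsilon\big)^2\ge(1-\epsilon)(1-\epsilon-z).
\eeq
\Eq{eq:step2} then becomes
\beq
x\ \ge\ x_*\Big(1-\frac z{1-\epsilon}\Big).
\label{eq:xbound}
\eeq
\Eq{eq:R} gives $R\ge(2x+z)/(1+x)$, which increases with $x$. After substituting \Eq{eq:xbound}, this is a ratio of two linear functions of $z$ with a positive denominator, so its minimum lies at $z=0$ or $z=1-\epsilon$. These two values are the entries of \Eq{eq:bound}, which completes the derivation.

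\subsection{Benchmarks}

Table~\ref{tab:bench} evaluates \Eq{eq:xr0} for the benchmarks of Ref.~\cite{GJWW}, which have $\mu=5$ TeV. It includes points with $\mu<1.5M_2$, which the bound does not cover. Three features stand out.

\begin{table}[t]\centering
\begin{tabular}{lc|ccc|ccc|ccc}
\hline\hline
 & & \multicolumn{3}{c|}{$M_2=2$ TeV} & \multicolumn{3}{c|}{$M_2=3$ TeV} & \multicolumn{3}{c}{$M_2=4$ TeV}\\
 & $\tan\beta,\ \cos\phi_2$ & $z$ & $f$ & $R$ & $z$ & $f$ & $R$ & $z$ & $f$ & $R$\\ \hline
Case 1 & $50,\,+$ & 0.42 & 0.16 & 0.68 & 0.45 & 0.24 & 0.85 & 0.47 & 0.23 & 0.85\\
Cases 2, 5 & $50,\,-$ & 0.60 & 0.14 & 0.81 & 0.56 & 0.22 & 0.90 & 0.53 & 0.22 & 0.88\\
Case 3 & $3,\,+$ & 0.04 & 0.20 & 0.45 & 0.08 & 0.31 & 0.73 & 0.14 & 0.30 & 0.75\\
Cases 4, 6 & $3,\,-$ & 0.17 & 0.20 & 0.56 & 0.61 & 0.30 & 1.07 & 1.00 & 0.22 & 1.25\\ \hline
$\mu\to\infty$ & any & 0 & 0.22 & 0.46 & 0 & 0.39 & 0.84 & 0 & 0.53 & 1.19\\ \hline\hline
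\end{tabular}
\caption{The $WZ$ rate with two-body decays only ($z$) and with three-body decays included ($R$), for a massless Bino. Cases are numbered as in Table VIII of Ref.~\cite{GJWW}.}
\label{tab:bench}
\end{table}

\begin{enumerate}
\item The weakest benchmark gains the most. In Case 3 the rate rises by factors of 10, 9 and 6 at 2, 3 and 4 TeV.
\item Most of the parameter dependence disappears. At 3 TeV the two-body rate ranges from 0 to 0.61, while the full rate ranges from 0.73 to 1.07. Every value of $R$ in the table exceeds $3/8$.
\item Very heavy Higgsinos become favorable. For $\mu\to\infty$, $R>1$ once $f>\sqrt6-2$. By \Eq{eq:xsimple} this means $M_2>3.42$ TeV.
\end{enumerate}

\subsection{Dilepton Channels}

The opposite-sign dilepton search of Ref.~\cite{GJWW} assumes that $C_1\to N_1W$ has a 100\% BR. It was proposed as the fallback for heavy Higgsinos, with a reach near 3 TeV. The pure $W^+W^-$ final state in fact has the rate $(1-f)^2\sigma_{CC}$. For $\mu\to\infty$ and a massless Bino, this factor is 0.61 at 2 TeV and 0.38 at 3 TeV. The other events contain an extra boson, which usually fails the jet or lepton veto. That projection is therefore too optimistic.

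Same-sign $W$ pairs are absent from this model at the two-body level. They now arise from $C_1N_2$ with $N_2\to N_1W^+W^-$, at the rate $f\sigma_{CN}/2$. This is $0.19\,\sigma_{CN}$ at 3 TeV for $\mu\to\infty$, compared with $0.13\,\sigma_{CN}$ in the Wino-Higgsino model~\cite{GJWW}. Using these events requires a search without a jet veto.

\subsection{An Estimate of the Required Luminosity}\label{sec:estimate}

This subsection is less rigorous than the preceding ones, because the signal efficiency has not been simulated.

A search for exactly three leptons requires that the remaining ``spectator'' bosons give no electron or muon. Counting leptonic $\tau$ decays, the probability for this is $q_W\simeq0.75$ for a $W$. We take $q_0\simeq0.87$ for a neutral boson, which is the Higgs value and is conservative for a $Z$. Sorting the pairs in \Eq{eq:R} by their spectators gives
\beq
R_3=(1-f)^2z+f(1-f)\big[q_0(1+z)+q_W\big]+f^2\Big[\tfrac34\big(q_0^2+q_W^2\big)+q_0q_W\Big].
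\eeq
The terms $f(1-f)q_W$ and $f^2q_0q_W$ come from chargino pairs. This expression reduces to $R$ for $q_0=q_W=1$. Comparing term by term shows that $R_3\ge0.65R$, so the bound survives the lepton veto with this factor.

We use Table I of Ref.~\cite{GJWW}, the cut flow for a 3 TeV Wino and a massless Higgsino with 3 ab$^{-1}$. We stop before its cut on the jet energy fraction, which would remove hadronic spectators. The cuts are then
\beq
M'_{\rm eff}>2550\ {\rm GeV},\qquad\MET>1300\ {\rm GeV},\qquad M_T(W)>300\ {\rm GeV},
\eeq
where $M'_{\rm eff}$ is the scalar sum of $\MET$ and all transverse momenta except that of the leading lepton. They retain 8.8 of 18 baseline signal events, over a background $B=53.5$. The $WZ$ channel supplies about 94\% of that signal (Table V of Ref.~\cite{GJWW}), so the reference model has an effective rate $0.375/0.94\simeq0.40$. Our signal in the same region is
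\beq
S\simeq\frac{8.8}{0.40}\,\xi R_3=22\,\xi R_3 ,
\eeq
where $\xi$ is the efficiency relative to the two-body topology.

The main concern for $\xi$ is that three-body decays leave less missing energy. Its second moment can be calculated for $\mu\to\infty$ and $M_1=0$. In this limit the decays are isotropic for any Wino polarization, and the Dalitz density is $3(t_1+t_2)$. The Bino and the boson with momentum $k_i$ have energies $t_1+t_2$ and $1-t_i$, in units of $M_2/2$. A fast longitudinal $W$ gives its neutrino an energy fraction $y$ with density $6y(1-y)$.

Let $E$ and $P$ be the invisible energy and momentum in the Wino rest frame, in the same units, and treat spectators as visible. Then $(\langle E\rangle,\langle E^2\rangle,\langle P^2\rangle)$ is
\beq
2:\ (1,\,1,\,1),\quad 2_\ell:\ (\tfrac32,\,2.3,\,0.3),\quad 3:\ (\tfrac34,\,0.6,\,0.6),\quad 3_\ell:\ (\tfrac{17}{16},\,1.185,\,0.435).
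\eeq
The labels denote two- and three-body decays, and the subscript marks the one with the leptonic $W$. For Winos with opposite transverse momenta and $b=\langle p_T^2\rangle/M_2^2$, boosting to the laboratory gives
\beq
\frac{\langle(\MET)^2\rangle}{(M_2/2)^2}=\frac{2+b}3\,\langle P_1^2+P_2^2\rangle+b\,\langle(E_1-E_2)^2\rangle .
\eeq
The reference topology $(2_\ell,2)$ gives $0.867+0.733b$. The new ones give
\beq
(2_\ell,3):\ 0.600+0.950b,\qquad(3_\ell,2):\ 0.957+0.538b,\qquad(3_\ell,3):\ 0.690+0.536b .
\eeq
For every $b$, the mean square missing energy is at least 69\% of the reference value. The mean visible energy is larger than in the reference.

If we model $\MET$ by a Rayleigh distribution that reproduces the efficiency $8.8/18$, a 31\% smaller variance gives $\xi=0.73$. We therefore take $\xi=0.7$--$1$ as an indicative range, and apply it to Case 3 as well. This range is not a bound.

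\begin{table}[t]\centering
\begin{tabular}{l|cc|cc}
\hline\hline
 & $R_3$ & $S$ (3 ab$^{-1}$) & luminosity for $1.96\sigma$ & $S/\sqrt B$ (30 ab$^{-1}$)\\ \hline
Case 3 & 0.56 & 8.6--12.3 & 4.1--8.3 ab$^{-1}$ & 3.7--5.3\\
$\mu\to\infty$ & 0.63 & 9.7--13.8 & 3.2--6.6 ab$^{-1}$ & 4.2--6.0\\ \hline\hline
\end{tabular}
\caption{Estimated $3\ell$ sensitivity to a 3 TeV Wino and a massless Bino, for $\xi=0.7$--$1$. As in Ref.~\cite{GJWW}, errors are statistical only.}
\label{tab:reach}
\end{table}

Table~\ref{tab:reach} shows the outcome. For comparison, with two-body decays alone the full cut flow of Ref.~\cite{GJWW} ($S=7.4$, $B=7.1$) rescales to $S=1.6$ in Case 3, and exclusion would need about 34 ab$^{-1}$. For $\mu\to\infty$ there would be no $WZ$ signal at any luminosity. The cuts used here were not optimized for three-body decays, whose spectators could be tagged as boosted bosons.

%%%%%%%%%%%%%%%%%%%%%%
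\section{Conclusions}\label{sec:concl}

We have calculated the decays of a Wino into a Bino and two bosons for general split-supersymmetry parameters. They account for 14--53\% of Wino decays in the benchmarks between 2 and 4 TeV. They must be included in projections for a 100 TeV collider, and extrapolations from LHC masses at fixed BRs miss them.

Their boson content is universal, \Eq{eq:mult}, and their width is large whenever the two-body $Z$ mode is small, \Eq{eq:xbound}. Together these facts give the lower bound of \Eq{eq:bound}. A guaranteed $WZ$ rate was previously known only for spectra with light Higgsinos~\cite{GJWW,Jung}; it now extends to the Wino-Bino model. For $\mu\ge2M_2$ and splittings above 2.3 TeV, no choice of $\tan\beta$ or phases brings the rate below that of the Wino-Higgsino model.

In the cases where the published $3\ell$ search stops near 1.3 TeV, we estimate that a 3 TeV Wino can be excluded with 3--8 ab$^{-1}$. A simulation is needed to confirm this number and to draw full reach contours. It should also revisit the opposite-sign dilepton search, which these decays weaken.

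The same amplitude, with $M_1\leftrightarrow M_2$, describes a Bino decaying to a Wino. For a 9 TeV Bino, a 3 TeV Wino and $\mu\to\infty$, \Eq{eq:xbound} gives $x\ge2.5$, so three-body decays dominate there too.

%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Validation and Uncertainties}

\subsection{Comparison with Known Two-Body Results}

For real parameters and $r=0$, \Eq{eq:xr0} gives
\beq
\frac z{1-z}=\frac{(M_2\mu\cos2\beta)^2}{\big[(2\mu^2-M_2^2)\sin2\beta\pm M_2\mu\big]^2},
\eeq
which is Eq.~(4) of Ref.~\cite{GJWW}. For Case 5 at 1 TeV we find $z=0.73$, in agreement with the ratio $88/120$ in Table IX of that paper. For $\mu\to\infty$ and zero phases, \Eq{eq:widths} becomes
\beq
\Gamma_2=\frac\alpha4\,(M_2-M_1)(1+r)^3\,\frac{m_Z^2}{\mu^2}\sin^22\beta ,
\eeq
as in Eqs.~(3.1) and (3.3) of Ref.~\cite{RS}.

\subsection{Three-Body Decays in Unitary Gauge}

For $\mu\to\infty$ and real parameters, the interaction reduces to $c\,(H^\dagger\sigma^aH)\overline{\widetilde W^a}\widetilde B$. We can then check the new rates without Goldstone bosons. The decay $N_2\to N_1ZZ$ proceeds only through an off-shell Higgs boson. For $M_1=0$, with $s$ now dimensionful,
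\beq
\frac{1}{\Gamma_2}\frac{d\Gamma_{ZZ}}{ds}=\frac{(1-s/M_2^2)^2}{32\pi^2v^2}\,\frac{s^2}{(s-m_h^2)^2}\sqrt{1-\frac{4m_Z^2}s}\,\Big(1-\frac{4m_Z^2}s+\frac{12m_Z^4}{s^2}\Big).
\label{eq:unitary}
\eeq
At leading power the integral is $M_2^2/(96\pi^2v^2)=x/4$, as required.

For $W_L^+W_L^-$, Higgs exchange contributes $c\,\bar uu$ to the amplitude. There are also two chargino-exchange diagrams, proportional to the Wino-Bino mixing angle $\chi=cv^2/[2(M_2-M_1)]$. With polarization vectors $k_i/m_W$, they sum to
\beq
-\frac{g^2\chi}{m_W^2}\,\bar u(\slashed k_1+\slashed k_2)u=-2c\,\bar uu .
\eeq
The total is $-c\,\bar uu$. This has the magnitude of the $ZZ$ amplitude and the opposite sign, as $H^\dagger\sigma^3H$ requires, and it confirms $\Gamma_{WW}=2\Gamma_{ZZ}$.

\subsection{Neglected Effects}

The leading logarithmic mass correction to the integral of \Eq{eq:unitary} is a relative shift $6(m_h^2-3m_Z^2)M_2^{-2}\ln(M_2^2/m_Z^2)$. It is $-9\%$ at 2 TeV and $-4\%$ at 3 TeV. Electroweak radiation, including transverse bosons, is not enhanced by powers of $M_2/v$. Its typical size is $(\alpha_2/4\pi)\ln^2(M_2^2/m_W^2)\approx14\%$ at 3 TeV. We have also neglected the running of the gaugino couplings below the scalar mass scale. \Eq{eq:bound} is exact for the tree-level, leading-power rates and is subject to these corrections.

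\subsection{Integrals Used in the Tables}\label{app:J}

Over the triangle $t_i\ge0$, $t_1+t_2\le1$,
\begin{gather}
J_1=\int(t_1+t_2)(d_1+d_2)^2,\qquad J_2=\int(d_1+d_2)(t_1d_1+t_2d_2),\\
J_{3,4}=\int\big[t_1d_1^2+t_2d_2^2-t_1t_2(d_1\mp d_2)^2\big].
\end{gather}
Expand in $\rho$ and use $\int t_1^it_2^j=i!\,j!/(i+j+2)!$. The coefficients of $\rho^m$ in $J_1$, $J_2$ and $J_{3,4}$ are, respectively,
\beq
\frac{2(1+S_m)}{m+3},\qquad\frac{2(m+1)}{(m+2)(m+3)}+\frac{S_m}{m+3},\qquad\frac{2(m+1)}{(m+2)(m+4)}\pm2U_m ,
\eeq
where
\beq
S_m=\sum_{i=0}^m\frac{i!\,(m-i)!}{(m+1)!},\qquad U_m=\sum_{i=0}^m\frac{(i+1)!\,(m-i+1)!}{(m+4)!}.
\eeq
Summing the series gives the values used in Table~\ref{tab:bench}:
\begin{center}
\begin{tabular}{c|cccc}
\hline\hline
$\rho$ & $J_1$ & $J_2$ & $J_3$ & $J_4$\\ \hline
0 & 4/3 & 2/3 & 1/3 & 1/6\\
0.16 & 1.515 & 0.774 & 0.395 & 0.205\\
0.36 & 1.825 & 0.962 & 0.509 & 0.279\\
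0.64 & 2.579 & 1.450 & 0.825 & 0.511\\ \hline\hline
\end{tabular}
\end{center}

\end{document}
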